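\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\def\C{\mathcal{C}}
\def\Z{\mathcal{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Compactly supported perturbations of free motion and integrals of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\geq3$ we construct smooth metrics on the plane, Euclidean outside a disc, whose geodesic flow has an integral of order $N$ in the momenta and no nontrivial integral of lower order. Equivalently, there are compactly supported potentials with such an integral at one energy. The polynomial Birkhoff theorem for hard walls therefore has no analogue for penetrable obstacles. The construction also works in an arbitrarily small disc of the sphere, the projective plane or the hyperbolic plane. The metrics depend on a free function, and we determine their scattering maps and all their polynomial integrals.
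\end{abstract}

\section{Introduction}

A Hamiltonian system with two degrees of freedom is integrable in the sense of Liouville when it has an integral of motion independent of the energy. In most classical examples this integral is a polynomial in the momenta, and its degree is called its order. Following Birkhoff \cite{Bi}, an integral of
\begin{equation}\label{ham}
H=\tfrac12\left(p_x^2+p_y^2\right)+V(x,y)
\end{equation}
is called conditional if it is required to be conserved only on one level $H=E$. When $E>\sup V$, Maupertuis' principle turns conditional polynomial integrals into polynomial integrals of the geodesic flow of $2(E-V)(dx^2+dy^2)$, that is, into Killing tensors.

Integrals of first and second order come from symmetry and from separation of variables, and they are well understood. The construction of globally defined systems with integrals of higher order is a long-standing problem, surveyed in \cite{BKF} and \cite[Section 3]{BMMT}. On the sphere there are families of orders three and four related to rigid body motion \cite{BKF,Se,DM}. Kiyohara \cite{Ki} found metrics on the sphere with integrals of every order, and Matveev \cite{Ma} later showed that integrals of lower order can be excluded in that construction. All geodesics of these metrics are closed.

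In this paper we consider free motion disturbed only in a bounded region. For a hard convex obstacle the situation is rigid. The polynomial Birkhoff conjecture, proved through the work of Bolotin \cite{Bo}, Bialy and Mironov \cite{BM} and Glutsyuk \cite{Gl}, says that a smooth closed convex wall which preserves a nontrivial polynomial integral is an ellipse. An integral of any order thus implies one of order at most two.

Does the same bound hold for a penetrable obstacle, that is, for a metric which is Euclidean outside a compact set? A generic local perturbation destroys all nontrivial polynomial integrals \cite{KM}. The only exceptions we know of in the literature are rotationally symmetric or separable in elliptic coordinates, and have integrals of order one or two. We show that there is no bound at all.

\begin{theorem}
Let $(\Sigma,g_0)$ be the Euclidean plane, the hyperbolic plane, the round sphere or the round projective plane. Let $D\subset\Sigma$ be any open disc, and let $N\geq3$. There are a smooth family of metrics $g_t$ conformal to $g_0$, defined for small $|t|$ and starting at $g_0$, and functions $F_t$, homogeneous of order $N$ in the momenta, with the following properties.
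\begin{enumerate}
\item Outside a compact subset of $D$ we have $g_t=g_0$ and $F_t=F_0$.
\item $F_t$ is an integral of the geodesic flow of $g_t$, independent of the energy.
\item For $t\neq0$, every polynomial integral of this flow is a polynomial in $F_t$ and the energy. In particular, there is no nontrivial integral of order less than $N$.
\end{enumerate}
\end{theorem}

The family depends on a free holomorphic function, and its scattering map is given exactly by formula \eqref{scat} below.

We obtain the metrics from holomorphic discs with boundary on a totally real surface. This method is due to LeBrun and Mason \cite{LM}, who used it for Zoll metrics. Twistor spaces of general surfaces are studied in \cite{BP,BMP}. Section 2 proves the version that we need. Such a deformation normally changes the metric everywhere, and the new step, in Section 3, is to confine the change to a disc. For this we use an integral that is a hyperbolic polynomial in the angular momentum. At the linear level the mechanism is akin to the vanishing of the fundamental solution of a hyperbolic equation outside its propagation cone \cite{ABG}.

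\section{Existence of a polynomial integral}

Put $z=x+iy$ and $p=p_x+ip_y$. The unit covectors of the metric $\rho^2|dz|^2$ are $p=\rho e^{i\theta}$. In the coordinates $(z,\theta)$ the geodesic flow spans the kernel of $d\vartheta$, where
\begin{equation*}
\vartheta=\rho\,(\cos\theta\,dx+\sin\theta\,dy).
\end{equation*}
A trigonometric polynomial
\begin{equation}\label{trig}
F=\sum_{|k|\leq N,\ k\equiv N\ (\mathrm{mod}\ 2)}c_k(z)\,e^{ik\theta}
\end{equation}
extends to a homogeneous polynomial of order $N$ in the momenta, because $e^{ik\theta}=\rho^{-N}p^{(N+k)/2}\bar p^{\,(N-k)/2}$. It is therefore enough to find real functions \eqref{trig} that are constant along geodesics.

Consider the complex cylinder $\Z=(\mathbb C/2\pi\mathbb Z)\times\mathbb C$, with coordinates $(\Theta,s)$, and set
\begin{equation*}
\omega=ds\wedge d\Theta,\qquad \iota(\Theta,s)=(\Theta+\pi,-s).
\end{equation*}
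We shall also use the coordinates $M=e^{i\Theta}$ and $\xi=sM$. Let $\C\subset\Z$ be the band of real points $(\varphi,s)$ with $|s|\leq4$. In the Euclidean plane such a point represents the oriented line with direction $\varphi$ and angular momentum $s$, and $\iota$ reverses the orientation. The lines through $z$ form the loop $(\theta,\ell_z(\theta))$, where
\begin{equation*}
\ell_z(\theta)=x\sin\theta-y\cos\theta=\tfrac i2\left(ze^{-i\theta}-\bar ze^{i\theta}\right).
\end{equation*}

We say that a smooth loop in $\Z$ is \emph{admissible at $z$, with factor $\rho>0$}, if its Fourier expansion has the form
\begin{equation}\label{adm}
\Theta=\theta+i\log\rho+\sum_{k>0}\Theta_ke^{ik\theta},\qquad
s=\tfrac i2\rho z\,e^{-i\theta}+\sum_{k\geq0}s_ke^{ik\theta}.
\end{equation}
Equivalently, $M$ and $\xi$ extend holomorphically to the unit disc in the variable $m=e^{i\theta}$, the function $M/m$ is holomorphic and has no zeros, and
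\begin{equation}\label{adm2}
(M/m)(0)=1/\rho,\qquad \xi(0)=iz/2.
\end{equation}

Let $\Phi:\C\to\Z$ be a smooth map, $C^2$-close to the inclusion, such that
\begin{equation}\label{phi}
\Phi\circ\iota=\iota\circ\Phi,\qquad \Phi^*\omega=ds\wedge d\varphi.
\end{equation}
We shall associate with $\Phi$ a metric on the disc $|z|\leq3$.

\medskip
\noindent\emph{The loops.} We look for a loop
\begin{equation}\label{gamma}
\gamma_z(\theta)=\big(\theta+u(\theta),\ \ell_z(\theta)+v(\theta)\big)
\end{equation}
in $\C$ such that $\Phi\circ\gamma_z$ is admissible at $z$. Here $u$ and $v$ are real, $u(\theta+\pi)=u(\theta)$ and $v(\theta+\pi)=-v(\theta)$. These parities mean that $\gamma_z(\theta+\pi)=\iota\gamma_z(\theta)$.

Write $\Phi(\varphi,s)=(\varphi+a,\,s+b)$, and let $\hat a_k$, $\hat b_k$ be the Fourier coefficients of $a\circ\gamma_z$ and $b\circ\gamma_z$. By \eqref{phi}, these two functions have the same parities as $u$ and $v$. Condition \eqref{adm} becomes $\rho=\exp(\im\hat a_0)$ together with
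\begin{equation}\label{fix}
\begin{aligned}
\hat u_k&=-\hat a_k\quad(k<0),&\qquad \hat u_0&=-\re\hat a_0,\\
\hat v_k&=-\hat b_k\quad(k<-1),&\hat v_{-1}&=\tfrac i2z\left(e^{\im\hat a_0}-1\right)-\hat b_{-1}.
\end{aligned}
\end{equation}
Parity gives $\hat v_0=0$, and reality determines the coefficients with $k>0$.

Thus \eqref{fix} is a fixed point equation for $(u,v)$ in the Sobolev space $W^{1,2}(S^1)$. Fix a closed ball $\mathcal U$ about zero, in the subspace with the given parities, on which $|v|<1$. Composition with a smooth function is a smooth operation on $W^{1,2}(S^1)$, and Fourier projections are bounded. The right-hand side of \eqref{fix} is therefore a smooth map. On $\mathcal U$, this map and its derivative are $O(\|a\|_{C^2}+\|b\|_{C^2})$, uniformly for $|z|\leq3$. If $\Phi$ is close enough to the inclusion, it is a contraction. There is then \emph{exactly one solution in $\mathcal U$}. It depends smoothly on $z$, and on any parameter on which $\Phi$ depends smoothly.

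The solution is also smooth in $\theta$. Indeed, its translate by $\delta$ is the fixed point of the same system with $\theta$ and $\ell_z(\theta)$ in \eqref{gamma} replaced by $\theta+\delta$ and $\ell_z(\theta+\delta)$, and with the explicit $z$ in \eqref{fix} replaced by $ze^{-i\delta}$. This system depends smoothly on $\delta$, and hence so does its fixed point. Evaluation at $\theta=0$ shows that $u$ and $v$ are smooth in all variables jointly.

\medskip
\noindent\emph{The metric.} We now have a smooth function $\rho(z)>0$ and a smooth map $\gamma(z,\theta)=\gamma_z(\theta)$ into $\C$. Write $\Phi\circ\gamma=(\Theta,s)$. By \eqref{phi}, the form
\begin{equation*}
\Omega=ds\wedge d\Theta=\gamma^*(ds\wedge d\varphi)
\end{equation*}
is real and closed, and it changes sign under $\theta\mapsto\theta+\pi$. From \eqref{adm} we find
\begin{align*}
\Omega(\partial_z,\partial_\theta)&=s_z\Theta_\theta-s_\theta\Theta_z
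=\left[\tfrac i2(\rho+z\rho_z)-\tfrac i2z\rho_z\right]e^{-i\theta}+\cdots=\tfrac i2\rho e^{-i\theta}+\cdots,\\
\Omega(\partial_{\bar z},\partial_\theta)&=s_{\bar z}\Theta_\theta-s_\theta\Theta_{\bar z}
=\left[\tfrac i2z\rho_{\bar z}-\tfrac i2z\rho_{\bar z}\right]e^{-i\theta}+\cdots=0+\cdots,
\end{align*}
where the dots stand for Fourier modes $k\geq0$. The two lines are complex conjugates, so the first has no positive modes. It has no zero mode either, by parity. Hence
\begin{equation*}
\Omega(\partial_z,\partial_\theta)=\tfrac i2\rho e^{-i\theta}=d\vartheta(\partial_z,\partial_\theta),
\end{equation*}
and $\Omega-d\vartheta=h\,dx\wedge dy$ for some function $h$. This difference is closed, so $h_\theta=0$. It is odd under $\theta\mapsto\theta+\pi$, so $h=0$. We obtain
\begin{equation}\label{key}
\gamma^*(ds\wedge d\varphi)=d\vartheta.
\end{equation}
Since $d\vartheta$ has rank two, $\gamma$ is a submersion and $\ker d\gamma=\ker d\vartheta$. In other words, \emph{$\gamma$ is constant along the geodesics of $\rho^2|dz|^2$}.

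\medskip
\noindent\emph{The integral.} Suppose that a function $K$ on $\Z$ satisfies
\begin{equation}\label{Kcond}
K=M^{-N}k(M,\xi),\qquad K\circ\iota=(-1)^NK,\qquad K\circ\Phi\ \text{ is real},
\end{equation}
where $k$ is a polynomial. The function
\begin{equation}\label{F}
F=K\circ\Phi\circ\gamma
\end{equation}
is constant along geodesics. By admissibility, it extends meromorphically to $|m|<1$, with a pole of order at most $N$ at $m=0$ and no other pole. It thus has no Fourier modes below $-N$. Being real, it has none above $N$. By parity it has the form \eqref{trig}, so it is a polynomial integral of order $N$.

\section{Metrics of constant curvature outside a disc}

The metric of constant curvature $\kappa$ has $\rho=\rho_\kappa=(1+\kappa|z|^2/4)^{-1}$. After multiplying $g_0$ by a large constant, we may assume that the coordinate disc $|z|\leq3$ lies in $D$ and that $|\kappa|$ is as small as we please. In the Euclidean case $\kappa=0$ throughout.

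The first-order integrals of $g_0$ are spanned by $\re P$, $\im P$ and $L$, where
\begin{equation*}
P=p+\tfrac\kappa4z^2\bar p,\qquad L=xp_y-yp_x.
\end{equation*}
They are defined on all of $\Sigma$, and $|P|^2+\kappa L^2=1$ on unit covectors. We label the geodesics of $g_0$ that meet the coordinate disc by the points $(\varphi,s)=(\arg P,L)$ of $\C$. Let $\gamma^0_z(\theta)$ be the label of the covector $\rho_\kappa e^{i\theta}$ at $z$. The map
\begin{equation*}
\Phi_0(\varphi,s)=\left(\varphi+\tfrac i2\log(1-\kappa s^2),\ s\right)
\end{equation*}
satisfies \eqref{phi}, and along it
\begin{equation}\label{PQL}
\bar P=\frac1M,\qquad L=\frac\xi M,\qquad P=M-\frac{\kappa\xi^2}{M}.
\end{equation}
The loop $\Phi_0\circ\gamma_z^0$ is given by
\begin{equation}\label{std}
\frac1M=\frac{\rho_\kappa}{m}\left(1+\tfrac\kappa4\bar z^2m^2\right),\qquad s=\rho_\kappa\ell_z,
\end{equation}
so it is admissible with factor $\rho_\kappa$. For small $\kappa$, the construction of Section 2 applied to $\Phi_0$ therefore returns $g_0$.

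Let $K$ be a real polynomial in $\re P$, $\im P$ and $L$, whose monomials have degrees $N,N-2,N-4,\dots$, with a positive coefficient of $L^N$. Through \eqref{PQL} it defines a function on $\Z$ that satisfies the first two conditions in \eqref{Kcond}. We also write $K$ for the real function $K\circ\Phi_0$ on $\C$. We make two assumptions.
\begin{enumerate}
\item[(i)] When $\kappa=0$, the equation $K(\varphi,s)=c$ has $N$ distinct roots $s\in(-1,1)$, for every real $\varphi$ and every $c\in[-1,1]$.
\item[(ii)] For small $\kappa$, the function $K$ has finitely many critical points on $\Z$.
\end{enumerate}
Both hold for
\begin{equation}\label{ex}
K=3\,T_N(L)+\re P^N,
\end{equation}
where $T_N$ is the Chebyshev polynomial. The equation in (i) reads $T_N(s)=(c-\cos N\varphi)/3$, and its right-hand side lies in $[-\frac23,\frac23]$. For (ii), put $U=M^{-N}$ and $R(s)=(1-\kappa s^2)^N$, so that $K=3T_N(s)+\frac12(U+R/U)$. At a critical point $U^2=R$ and $6T_N'U=-R'$, whence $36\,T_N'^2R=R'^2$. This polynomial equation for $s$ is nontrivial when $\kappa=0$, and hence when $\kappa$ is small. Each root gives finitely many values of $M$.

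From now on $\kappa$ is fixed and small, depending only on $K$.

\subsection{The deformation}

By (i), the set $\{|K|\leq1\}\subset\C$ consists of $N$ disjoint closed annuli $\A_1,\dots,\A_N$ contained in $|s|<1$. We number them by decreasing $s$. On each of them $\partial K/\partial s\neq0$, and each level $c\in[-1,1]$ is one closed graph over the circle of $\varphi$. This description is stable under $C^1$-small changes of $K$, so it holds for small $\kappa$. The complement consists of annuli $\B_0,\dots,\B_N$, in the same order, with $(-1)^jK>1$ on $\B_j$.

We define a continuous map $\eta$ from $\C$ to the closed upper half of the unit disc by
\begin{equation}\label{eta}
K=\tfrac12\left(\eta^N+\eta^{-N}\right),\qquad
\begin{cases}
|\eta|=1,\quad \frac{(j-1)\pi}N\leq\arg\eta\leq\frac{j\pi}N&\text{on }\A_j,\\[2pt]
|\eta|<1,\quad \arg\eta=\frac{j\pi}N&\text{on }\B_j.
\end{cases}
\end{equation}
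This is the substitution that defines the quasimomentum from the discriminant in Floquet theory. The involution $\iota$ reverses the order of the annuli, so $\eta\circ\iota=-\bar\eta$.

Let $f\not\equiv0$ be holomorphic in the unit disc and smooth on its closure. We require that
\begin{equation}\label{f}
f(\bar\zeta)=\overline{f(\zeta)},\qquad f(-\zeta)=(-1)^{N+1}f(\zeta),\qquad f(\zeta)=O(\zeta^{N+1}),
\end{equation}
and that $f$ vanish to infinite order at the points $\zeta^{2N}=1$. For instance, with the principal branch of the square root, we can take
\begin{equation}\label{fex}
f(\zeta)=\zeta^{N+1}\,q(\zeta^2)\,\exp\left(-(1-\zeta^{2N})^{-1/2}\right),
\end{equation}
where $q\not\equiv0$ is any function holomorphic near the closed disc and real on the real axis. Define real functions $w$ and $\sigma$ on $\C$ by
\begin{equation*}
w+i\sigma=f(\eta).
\end{equation*}

Away from the curves $K=\pm1$, the map $\eta$ is locally a smooth function of $K$. Near these curves it differs from a root of $\zeta^{2N}=1$ by $O(|K\mp1|^{1/2})$, and its derivatives grow at most like powers of $|K\mp1|^{-1}$. Since $f$ is flat at those roots, $w$ and $\sigma$ are smooth on $\C$ and vanish on $K=\pm1$. They satisfy
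\begin{equation}\label{wsig}
dw\wedge dK=d\sigma\wedge dK=0,\qquad w\circ\iota=(-1)^{N+1}w,\qquad\sigma\circ\iota=(-1)^N\sigma.
\end{equation}
Moreover $\sigma=0$ on $\B_0\cup\B_N$, where $\eta$ is real.

Let $\psi^\tau$ be the flow, for small complex time $\tau$, of the holomorphic Hamiltonian vector field
\begin{equation}\label{X}
X=K_s\,\partial_\Theta-K_\Theta\,\partial_s=iM^2\left(K_\xi\,\partial_M-K_M\,\partial_\xi\right).
\end{equation}
Both $K$ and $\omega$ are real on the totally real surface $\Phi_0(\C)$, so $X$ is tangent to it. For real $\tau$ we use the same symbol $\psi^\tau$ for the induced Hamiltonian flow on $\C$. It preserves $w$ and $\sigma$. We also have $\iota\,\psi^\tau=\psi^{(-1)^{N+1}\tau}\iota$.

For small real $t$ we move each point of the band in imaginary time:
\begin{equation}\label{Phit}
\Phi_t(l)=\psi^{\,itw(l)}\big(\Phi_0(l)\big),\qquad l\in\C.
\end{equation}
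By \eqref{wsig}, $\Phi_t$ commutes with $\iota$, and
\begin{equation*}
\Phi_t^*\omega=\Phi_0^*\omega-it\,dw\wedge dK=ds\wedge d\varphi.
\end{equation*}
Furthermore, $K\circ\Phi_t=K\circ\Phi_0$ is real. Section 2 thus yields, on $|z|\leq3$, a map $\gamma^t$, a metric $g_t=\rho^2|dz|^2$ and an integral $F_t=K\circ\gamma^t$ of order $N$. All three are smooth in $t$.

\subsection{The exterior region}

Let $2\leq|z|\leq3$. We show that $g_t=g_0$ and $F_t=F_0$ at $z$ by solving \eqref{fix} explicitly.

The function $K_z(m)=K(\gamma^0_z(\theta))$ is a Laurent polynomial in $m$ with exponents between $-N$ and $N$. Along the loop $\gamma_z^0$ we have $s=\rho_\kappa|z|\sin(\theta-\arg z)$, with $\rho_\kappa|z|>1$. Put $\theta_0=\arg z+\pi/2$. On the interval $[\theta_0,\theta_0+\pi]$, which corresponds to incoming directions, the loop runs from $\B_0$ to $\B_N$. On the outgoing interval $[\theta_0+\pi,\theta_0+2\pi]$ it runs back.

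For $c\in[-1,1]$, each half of the loop must cross each of the $N$ curves $K=c$. This gives $2N$ distinct zeros of $K_z-c$ on the unit circle, which is the largest number of zeros it can have. Consequently:
\begin{itemize}
\item each half of the loop crosses each of these curves exactly once, and the corresponding zeros are simple;
\item $K_z$ has a pole of order exactly $N$ at $m=0$;
\item $K_z$ takes no value in $[-1,1]$ for $0<|m|<1$.
\end{itemize}

The map $\Xi\mapsto\frac12(\Xi+\Xi^{-1})$ sends the unit disc conformally onto the complement of $[-1,1]$ in the Riemann sphere. Hence $K_z=\frac12(\Xi+\Xi^{-1})$, where $\Xi(m)$ is a holomorphic map of the disc into itself. It has a zero of order $N$ at the origin and no other zero. Because the zeros above are simple, $\Xi$ is continuous on the closed disc and extends holomorphically across the arcs where $|K_z|<1$. Let $\zeta_z=\Xi^{1/N}$ be the root which is positive at $m=e^{i\theta_0}$. By the Schwarz lemma, $|\zeta_z(m)|\leq|m|$.

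On the arcs where $|K_z|>1$, the function $\Xi$ is real and its argument is constant. On the arcs where $|K_z|<1$ we have $|\Xi|=1$, and the Cauchy--Riemann equations give $\partial_\theta\arg\Xi=\partial_{|m|}\log|\Xi|\geq0$. Thus $\arg\zeta_z$ increases by $\pi/N$ each time the loop crosses an annulus $\A_j$. Comparing with \eqref{eta}, we see that $\zeta_z=\eta\circ\gamma^0_z$ on the incoming half and $\zeta_z=\bar\eta\circ\gamma^0_z$ on the outgoing half. Therefore
\begin{equation}\label{bv}
f\big(\zeta_z(e^{i\theta})\big)=(w\pm i\sigma)\big(\gamma^0_z(\theta)\big).
\end{equation}
Here and below, the upper sign refers to incoming directions.

We now move each point $m$ of the holomorphic disc \eqref{std} by the flow of $X$, for the time
\begin{equation*}
\tau(m)=it\,f(\zeta_z(m)).
\end{equation*}
To see that this is possible, write $M=m\mu$. By \eqref{X}, we have to solve, for $0\leq r\leq1$,
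\begin{equation}\label{ode}
\frac{d\mu}{dr}=i\tau m^{1-N}\mu^{2-N}k_\xi,\qquad
\frac{d\xi}{dr}=i\tau m^{1-N}\mu^{1-N}\left(Nk-Mk_M\right),
\end{equation}
where $k$ and its derivatives are evaluated at $(m\mu,\xi)$. The initial values, given by \eqref{std}, lie in a compact set on which $\mu\neq0$. By \eqref{f}, the coefficient $\tau m^{1-N}$ is holomorphic in $m$ and bounded by $C|t||m|^2$, with $C$ independent of $z$.

For small $t$, the solution of \eqref{ode} therefore exists up to $r=1$ and has $\mu\neq0$. It is holomorphic for $|m|<1$ and continuous for $|m|\leq1$. At $m=0$ it does not move. By \eqref{adm2}, the boundary of the new disc is admissible at $z$, \emph{with the same factor $\rho_\kappa$}.

On the unit circle, \eqref{bv} gives $\tau=itw\mp t\sigma$. Since the real flow preserves $w$, the new boundary is the image under $\Phi_t$ of the loop
\begin{equation}\label{ext}
\theta\longmapsto\psi^{\mp t\sigma}\big(\gamma^0_z(\theta)\big)
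\end{equation}
in $\C$. This loop is smooth, because the sign changes only inside $\B_0$ and $\B_N$, where $\sigma=0$. By \eqref{wsig} it has the parities required in \eqref{gamma}. It differs from $(\theta,\ell_z)$ by $O(|\kappa|)+O(|t|)$ in $C^1$, so it corresponds to a point of $\mathcal U$. By uniqueness, \eqref{ext} is the loop $\gamma^t_z$.

It follows that $\rho=\rho_\kappa$ and $F_t=K\circ\gamma^0=F_0$ for $2\leq|z|\leq3$. We extend $g_t$ and $F_t$ to $\Sigma$ by $g_0$ and $K$, making $K$ homogeneous with powers of the energy. Since $K_z$ is not constant, $F_t$ is independent of the energy. This proves statements 1 and 2 of the Theorem.

\subsection{The scattering map}

For small $\kappa$ and $t$, the function $|z|^2$ is strictly convex along the geodesics of $g_t$ in $|z|\leq3$. Every geodesic thus leaves this disc in both directions.

Suppose that a geodesic enters the circle $|z|=2$ along the $g_0$-geodesic $l_{\rm in}\in\C$ and leaves it along $l_{\rm out}$. Every label with $|s|\leq1$ occurs as $l_{\rm in}$. The map $\gamma^t$ is constant along the geodesic, so \eqref{ext} gives $\psi^{-t\sigma}(l_{\rm in})=\psi^{t\sigma}(l_{\rm out})$. As the flow preserves $\sigma$, the scattering map is
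\begin{equation}\label{scat}
l_{\rm out}=\psi^{-2t\sigma(l_{\rm in})}(l_{\rm in}).
\end{equation}

The curve $\A_j\cap\{K=c\}$ is a periodic orbit of $\psi$. Let $\Pi_j(c)$ be its period and $\sigma_j(c)$ the value of $\sigma$ on it. The map \eqref{scat} acts on this curve as a rotation, with rotation number
\begin{equation}\label{rot}
-2t\,\sigma_j(c)/\Pi_j(c).
\end{equation}
This is a continuous function of $c\in[-1,1]$ which vanishes at both ends.

The functions $\sigma_j$ give the values of $\im f$ on the upper half of the unit circle. By \eqref{f}, these values determine $f$. Hence the scattering map determines $tf$, and different functions $tf$ give different metrics. Also, the $\sigma_j$ are not all identically zero. For $t\neq0$ there is therefore an index $j$ such that \eqref{rot} is irrational for infinitely many values of $c$.

\subsection{Absence of other integrals}

Let $t\neq0$, and let $G$ be a polynomial integral of the geodesic flow of $g_t$. Its homogeneous components are also integrals, so we may assume that $G$ is homogeneous of order $d$.

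In constant curvature, every Killing tensor is locally a polynomial in Killing vectors \cite{Th}. The complement of the disc $|z|\leq2$ in $\Sigma$ is connected, so $G$ is given there by a single polynomial in $P$, $\bar P$ and $L$. Through \eqref{PQL} it defines an element $G_0$ of the ring $\mathcal R=\mathbb C[s,M,M^{-1}]$, which is a unique factorization domain.

The restriction of $G_0$ to the band is invariant under \eqref{scat}. It is therefore constant on each curve with irrational rotation number, and $XG_0$ vanishes on that curve. Such a curve is an infinite subset of $\{K=c\}$, so $XG_0$ and $K-c$ have a common irreducible factor in $\mathcal R$. This happens for infinitely many $c$, and different values of $c$ give different factors. Hence $XG_0=0$, that is,
\begin{equation*}
dG_0\wedge dK=0.
\end{equation*}

By (ii), $K_s$ and $K_\Theta$ are coprime in $\mathcal R$. It follows that $dG_0=G_1\,dK$ for some $G_1\in\mathcal R$, and then $dG_1\wedge dK=0$. If $G_0$ does not depend on $s$, then $G_1=0$ and $G_0$ is constant. Otherwise $G_1$ has lower degree in $s$ than $G_0$. By induction on this degree, $G_0=\Lambda(K)$ for some polynomial $\Lambda$.

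On unit covectors, the integral $G-\Lambda(F_t)$ now vanishes outside the disc $|z|\leq2$. Every geodesic leaves that disc, so it vanishes everywhere. For $2\leq|z|\leq3$ the trigonometric polynomial $K_z$ has degree exactly $N$, so $N\deg\Lambda\leq d$. By parity, $\Lambda$ contains only powers $n$ with $nN\equiv d\pmod2$. Thus $G$ is a linear combination of the products
\begin{equation*}
F_t^{\,n}\,\big(|p|_{g_t}^2\big)^{(d-nN)/2}.
\end{equation*}
This proves statement 3 and completes the proof of the Theorem. \qed

\medskip
In the Euclidean case, put $V=\frac12(1-\rho^2)$. This potential is smooth and supported in $|z|\leq2$, and the level $H=\frac12$ of \eqref{ham} is $|p|=\rho$. Hence $F_t$ is a conditional integral of order $N$.

If $G$ is any conditional polynomial integral on this level, time reversal shows that its even and odd parts are conserved separately. Each part can be made homogeneous with powers of $|p|^2/\rho^2$, without raising its order. On the level, $G$ is therefore a polynomial in $F_t$, and it is constant if its order is less than $N$.

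\section{Conclusion}

Free motion on the plane, the sphere, the projective plane or the hyperbolic plane can be perturbed in an arbitrarily small disc so that the polynomial integrals are generated by the energy and one integral of any prescribed order $N\geq3$. The bound of two on the order, valid for hard convex obstacles, thus fails for penetrable ones.

Since the perturbations are small in $C^\infty$, we obtain in particular complete metrics of negative curvature on the plane, and metrics of positive curvature on the sphere, with these properties. By \eqref{rot}, the latter have geodesics that are not closed, so they differ from the metrics of \cite{Ki}.

Assumption (i) is an open condition on $K$, and it is all that statements 1 and 2 require. We have not shown that it is necessary, nor classified all integrable perturbations with compact support. For the potentials, the integral is constructed at one energy only.

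\section*{Annex I}

We list the first Euclidean examples given by \eqref{ex}. Outside the disc $|z|\leq2$, with $|p|^2=p_x^2+p_y^2$, the integrals are
\begin{align*}
N=3:\quad F&=12L^3-9L|p|^2+p_x^3-3p_xp_y^2,\\
N=4:\quad F&=24L^4-24L^2|p|^2+3|p|^4+p_x^4-6p_x^2p_y^2+p_y^4,\\
N=5:\quad F&=48L^5-60L^3|p|^2+15L|p|^4+p_x^5-10p_x^3p_y^2+5p_xp_y^4.
\end{align*}
In each case $f$ may be any function of the form \eqref{fex}. From \eqref{Phit} we have $a=itwK_s+O(t^2)$, so the potential is
\begin{equation*}
V(x,y)=-\frac{3t}{2\pi}\int_0^{2\pi}w\big(\theta,\ell_z(\theta)\big)\,T_N'\big(\ell_z(\theta)\big)\,d\theta+O(t^2).
\end{equation*}
The exact potential is obtained by iterating the contraction \eqref{fix}.

\end{document}
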